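\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Int}{\mathrm{int}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title{A short proof of Li's theorem on the distance of amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be obtained by gluing two orientable irreducible 3--manifolds along a boundary component $F$. Tao Li proved that if the gluing map has large distance, then $F$ appears as a middle surface in every untelescoping of every unstabilized Heegaard splitting of small genus. We give a short proof which treats compressible and incompressible $F$ together. It rests on a two-valued invariant of separating surfaces of small genus. For fixed pieces, the distance required for splittings of genus $g$ is $12g+O(\log g)$.
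\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sintro}

When two 3--manifolds are glued along a boundary component, Heegaard splittings of the pieces can be amalgamated to a Heegaard splitting of the union. The union may have other splittings as well. A theorem of Li \cite{Li} says that, for a complicated gluing map, every splitting of small genus respects the gluing surface. The purpose of this paper is to give a simpler proof of that theorem in its full generality.

Throughout, $M_1$ and $M_2$ are compact, connected, orientable, irreducible 3--manifolds, and $M=M_1\cup_FM_2$ is obtained by identifying a boundary component of each with a closed surface $F$ of positive genus. As in \cite{Li}, we assume that $M_i$ is not $F\times I$ and that $\partial M_i-F$ is incompressible in $M_i$.

The gluing is measured in the curve graph of $F$. Its vertices are the isotopy classes of essential simple closed curves, and its edges join disjoint curves, or curves meeting once if $F$ is a torus. We write $d$ for the path metric.

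\begin{definition}[Li \cite{Li}]\label{Ddist}
For $i=1,2$, define a set of vertices $\UU_i$ and a surface $\Omega_i\subset M_i$ as follows.
\begin{enumerate}
\item If $F$ is compressible in $M_i$, then $\UU_i$ consists of the boundaries of the compressing disks, and $\Omega_i$ is one such disk.
\item If $M_i$ is a twisted $I$--bundle over a closed non-orientable surface, then $\UU_i$ consists of the boundary curves of the essential vertical annuli, and $\Omega_i$ is one such annulus.
\item Otherwise, $\Omega_i$ is a fixed essential (that is, incompressible and $\partial$-incompressible) surface with $\chi(\Omega_i)\le0$ that meets $F$, and $\UU_i$ consists of the curves of $\partial\Omega_i\cap F$.
\end{enumerate}
The \emph{distance of the amalgamation} is $d(M)=d(\UU_1,\UU_2)$.
\end{definition}

In case (3) Li takes $\chi(\Omega_i)$ maximal, which we shall not need. We take $\Omega_i$ connected and orientable. This costs nothing, since exchanging one fixed finite set $\UU_i$ for another changes $d(M)$ by an amount bounded independently of the gluing.

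An \emph{untelescoping} of a Heegaard surface $S$ reorders the handles of the splitting to give a decomposition
\[
M=N_0\cup_{F_1}N_1\cup_{F_2}\dots\cup_{F_m}N_m,\qquad N_j=A_j\cup_{P_j}B_j .
\]
By Scharlemann and Thompson \cite{ST}, see also \cite{SSS}, every unstabilized splitting of an irreducible manifold has one. We use only the following properties. The genus of a disconnected surface means the sum of the genera of its components.
\begin{enumerate}
\item[(U1)] $A_j$ and $B_j$ are disjoint unions of compression bodies, $\partial_+A_j=P_j=\partial_+B_j$, $\partial_-B_{j-1}=F_j=\partial_-A_j$, and $\partial M=\partial_-A_0\cup\partial_-B_m$.
\item[(U2)] Each $F_j$ is incompressible in $M$ and has no sphere component.
\item[(U3)] No component of $P_j$ has disjoint compressing disks, one in $A_j$ and one in $B_j$.
\item[(U4)] $g(P_j)\le g(S)$, since $P_j$ comes from $S$ by compressions.
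\end{enumerate}

\begin{definition}[Li \cite{Li}]\label{Dmiddle}
A closed connected surface $G$ of positive genus in a compression body $A$ is a \emph{middle surface} if it cuts $A$ into compression bodies $A^+$ and $A^-$ with $\partial_+A^+=\partial_+A$ and $G=\partial_+A^-\subset\partial_-A^+$. A surface in $M$ is \emph{canonical} for an untelescoping if it is isotopic to a middle surface of a component of some $A_j$ or $B_j$.
\end{definition}

For an integer $g\ge1$, put
\[
p=12g+6,\qquad q=2+6\max_i|\chi(\Omega_i)|,\qquad K(g)=12g+50+4\log_2(pq).
\]
Here is Li's theorem, with the constant that our proof gives.

\begin{theorem}\label{Tmain}
Suppose $d(M)>K(g)$, and let $S$ be an unstabilized Heegaard surface of $M$ with $g(S)\le g$. Then $F$ is canonical for every untelescoping of $S$.
\end{theorem}

We also recover the companion result in \cite{Li}. It shows in particular that untelescopings exist.

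\begin{corollary}\label{Cirr}
If $d(M)>K\bigl(g(M_1)+g(M_2)\bigr)$, then $M$ is irreducible and $\partial$-irreducible, and $M$ is not $S^3$.
\end{corollary}

The formula $g(M)=g(M_1)+g(M_2)-g(F)$ of \cite{Li} follows from Theorem~\ref{Tmain} by the handle count in Section~2 of that paper, which we do not repeat.

For simple $M_1$ and $M_2$, results of this kind go back to Lackenby \cite{La}, Souto \cite{So} and Li \cite{Li0}. When $F$ compresses on both sides, the theorem follows from work of Hartshorn \cite{Ha} and Scharlemann and Tomova \cite{STo}, with the better constant $2g$. Li's proof has three cases, according to the number of sides on which $F$ compresses, and gives a quadratic constant. Bachman \cite{B1,B2} extended the incompressible case to topologically minimal surfaces, with a constant linear in $g$, for pieces that are not $I$--bundles. We know of no earlier proof other than Li's that covers the case where $F$ compresses on exactly one side.

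The proofs of Li and Bachman keep a surface incompressible or strongly irreducible, in a suitable sense, while it is cut along $F$ and $\partial$-compressed. We instead allow all surgeries, and record only on which side of the surface $F$ ends up.

\begin{definition}\label{Dcolor}
A \emph{colored surface} in a 3--manifold is a compact properly embedded surface, possibly empty or disconnected, whose complementary regions are colored black and white so that the color changes across each component. Let $P$ be a closed colored surface in $M$. A \emph{surgery} on $P$ is either a surgery along an embedded disk $D$ with $D\cap P=\partial D$, where $\partial D$ may be inessential, or the deletion of a sphere that bounds a ball with interior disjoint from $P$. The coloring is kept away from the disk or ball. We say that $P$ \emph{yields} $F$ if isotopies and surgeries turn it into a surface with a component isotopic to $F$.
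\end{definition}

\begin{theorem}\label{Tcolor}
Suppose $d(M)>K(g)$. Let $P$ be a closed colored surface in $M$ of genus at most $g$ that does not yield $F$. Then $P$ can be made disjoint from $F$ by isotopies and surgeries, and the color $\kappa(P)$ that $F$ then has does not depend on how this is done.
\end{theorem}

As one moves through an untelescoping, $F$ is white at the start and black at the end. So some $P_j$ must yield $F$, and then $F$ is canonical. This deduction, given in section~\ref{Sreduce}, is the only place where strong irreducibility is used.

To prove Theorem~\ref{Tcolor}, we note that the curves of $P\cap F$ are far from at least one $\UU_i$, and we simplify $P$ inside that $M_i$. Section~\ref{Sside} shows that the curves move only a bounded distance during this process. Section~\ref{Sess} shows that, while they stay far from $\UU_i$, there is a simplifying disk, and any two such disks are joined by a chain of disjoint ones. In section~\ref{Sunique} a minimal counterexample argument shows that all ways of simplifying give the same color.

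Several ingredients are adapted from earlier work. Our plain surfaces correspond to Johnson's ``mostly above'' and ``mostly below'' \cite{Jo}, and Lemma~\ref{Lflip} is his spanning argument. Lemma~\ref{Ldrift} is a version of the distance estimates in \cite{Ha,STo,Jo}. In Lemma~\ref{Larcs}, counting parallel arcs is Li's idea \cite{Li}, and assembling rectangles into an $I$--bundle is a device used by Masur and Schleimer \cite{MS}. Lemma~\ref{Lconn} is modelled on Li's treatment of $\partial$-strongly irreducible surfaces and on Bachman's complex of compressions and $\partial$-compressions \cite[Section 3]{B1}. The induction in Lemma~\ref{Lunique} follows the pattern of the diamond lemma, as used by Hog-Angeloni and Matveev \cite{HM}. What we add is Theorem~\ref{Tcolor} and the way these ideas are combined to prove it.

\section{A reduction to colored surfaces}\label{Sreduce}

\begin{notation}
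Intersections are transverse unless we say otherwise. A circle or proper arc in a surface is \emph{inessential} if it cuts off a disk. The geometric intersection number of two curves is $\iota(\cdot,\cdot)$.
\end{notation}

Besides Dehn's lemma, the paper uses the following standard results.
\begin{enumerate}
\item[(S1)] A closed connected incompressible surface of positive genus in $F\times I$ is isotopic to a level. An essential annulus in an orientable twisted $I$--bundle over a closed surface is isotopic to a vertical one. See \cite{W,Ja}.
\item[(S2)] If $\iota(x,y)\ge1$, then $d(x,y)\le2+2\log_2\iota(x,y)$ \cite[Lemma 2.1]{He}. On the torus this follows from the Euclidean algorithm.
\item[(S3)] Let $N=V\cup_PV'$ be a Heegaard splitting in which no compressing disk in $V$ is disjoint from one in $V'$. Then $N$ is irreducible, and $\partial_-V$ is incompressible in $N$ unless $V$ is a product. This follows from the Casson--Gordon form of Haken's lemma \cite[Lemma 1.1]{CG}.
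\end{enumerate}

\begin{lemma}\label{Lmiddle}
Fix an untelescoping. Let $G$ be canonical, and let $D$ be a disk in $M$ with $D\cap G=\partial D$. Then every component of positive genus obtained by surgering $G$ along $D$ is canonical.
\end{lemma}

\begin{proof}
Let $A\cup_PB$ be a component of some $N_j$ such that $G$ is a middle surface of $A$. It cuts $A$ into $A^+$ and $A^-$. Put $N^+=A^+\cup_PB$. By (U3), this splitting of $N^+$ satisfies the hypothesis of (S3). So $M$ cut along $G$ is a union of irreducible pieces along incompressible surfaces, and is therefore irreducible. If $\partial D$ is inessential in $G$, it follows that the surgery gives a sphere and a surface isotopic to $G$.

Suppose $\partial D$ is essential. By (U2) and irreducibility we may isotope $D$, rel boundary and in the complement of $G$, into $A^-$ or $N^+$. In the second case $A^+$ is a product by (S3). Then $G$ is parallel to $P$, and we may exchange the roles of $A$ and $B$. So we may assume $D\subset A^-$.

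Cutting $A^-$ along $D$ gives one or two compression bodies, whose positive boundaries form the surgered surface. Let $A'$ be one of them, and suppose it is not a ball. The closure of $A-A'$ is obtained from $A^+$ by attaching a 2--handle to the negative boundary, and then possibly a compression body along a component of the new negative boundary. Hence it is a compression body, and $\partial_+A'$ is a middle surface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}, assuming Theorem~\ref{Tcolor}]
Color $P_j$ so that $N_0\cup\dots\cup N_{j-1}\cup A_j$ is black, and suppose that no $P_j$ yields $F$. By (U4), each $\kappa(P_j)$ is defined. Surgeries turn both $P_{j-1}$ and $P_j$ into $F_j$, with the same coloring. Hence $\kappa(P_0)=\dots=\kappa(P_m)$. Surgeries on $P_0$ reduce the black region to a collar of $\partial_-A_0\subset\partial M$, which may be empty. So $\kappa(P_0)$ is white. In the same way $\kappa(P_m)$ is black, a contradiction.

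Thus some $P_j$ yields $F$. The components of $P_j$ of positive genus are canonical. By Lemma~\ref{Lmiddle} and induction, so are those of any surface obtained from $P_j$ by isotopies and surgeries. In particular $F$ is canonical.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cirr}, assuming Theorem~\ref{Tcolor}]
A union of spheres never yields $F$. Given a sphere in $M$, color two parallel copies of it and apply Theorem~\ref{Tcolor}. We obtain spheres disjoint from $F$, and these bound balls. If both spheres produced by a disk surgery bound balls, then so does the original sphere. Hence $M$ is irreducible. In $S^3$, a small sphere with black inside is isotopic to a small sphere with white inside. This contradicts Theorem~\ref{Tcolor}, so $M$ is not $S^3$.

Amalgamation gives $g(M)\le g(M_1)+g(M_2)$. So we may take $F$ to be a middle surface in an untelescoping of a minimal genus splitting. Suppose a component $T$ of $\partial M$ is compressible. By (U2) it is compressible in the component $N$ of $N_0$ or $N_m$ that contains it. By (S3), $N$ is a compression body with $\partial_+N=T$. Now $F$ lies outside $N$ or is a middle surface of $N$. So $T$ is compressible in the complement of $F$, or $T$ is parallel to $F$. Both contradict our assumptions on the $M_i$.
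\end{proof}

\section{Surgery on one side of $F$}\label{Sside}

From now on $g\ge1$ is fixed and $d(M)>K(g)$. Let $\SSS$ be the set of closed colored surfaces in $M$ of genus at most $g$ that do not yield $F$. It is closed under isotopy and surgery. Let $\SSS_i$ be the set of colored surfaces $P\cap M_i$ in $M_i$, where $P\in\SSS$ is transverse to $F$. We consider these up to proper isotopy.

\begin{definition}\label{Dcell}
A \emph{cell} for $Q\in\SSS_i$ is an embedded disk or ball in $M_i$, with interior disjoint from $Q$, of one of four kinds:
\begin{enumerate}
\item a \emph{disk}, with boundary in $\Int(Q)$;
\item a \emph{half-disk}, with boundary the union of an arc in $Q$ and an arc in $F$;
\item a \emph{ball}, bounded by a sphere component of $Q$;
\item a \emph{half-ball}, bounded by a disk component of $Q$ and a disk in $F$.
\end{enumerate}
\emph{Surgery} along a cell $D$ switches the color of a small neighborhood of $D$ in the complementary region containing it. We denote the result by $Q_D$. In cases (3) and (4) this deletes a component of $Q$. A cell is \emph{essential} if it is a disk or half-disk and $D\cap Q$ is essential in $Q$. A \emph{descendant} of $Q$ is a surface obtained by a possibly empty sequence of surgeries.
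\end{definition}

Surgeries along disjoint cells $D$ and $E$ commute, and we write $Q_{DE}$ for the result. Define the \emph{complexity} of $Q$ by $\xi(Q)=\sum(2-\chi(C))^2$, where $C$ runs over the components that are not disks. Surgery along a cell that is not essential splits off or deletes a sphere or disk, so it preserves $\xi$. Surgery along an essential cell lowers $\xi$. Indeed, the number $u=2-\chi(C)$ drops if the circle or arc is nonseparating. A separating circle gives $u=u'+u''$ with $u',u''\ge1$, and a separating arc gives $u=u'+u''-1$ with $u',u''\ge2$.

\begin{remark}\label{Rcollar}
Let $Q_0=P\cap M_i,Q_1,\dots,Q_n$ be a sequence of surgeries. A surgery along a half-disk or half-ball can be carried out by pushing $F$ across the cell and leaving $P$ alone. Do this, and at every step push $F$ a little further into $M_i$. We obtain a collar $F\times[0,n]$ of $F$ in $M_i$ and a surface $P'$, obtained from $P$ by surgeries in $\Int(M_i)$, such that $P'$ colors $F\times\{j\}$ as $Q_j$ colors $F$. Isotoping $F\times\{n\}$ back to $F$ shows that $Q_n$ is induced by a surface obtained from $P$ by isotopies and surgeries. In particular $Q_n\in\SSS_i$.
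\end{remark}

\begin{definition}\label{Dplain}
A surface $Q\in\SSS_i$ is \emph{plain} if every curve of $\partial Q$ is inessential in $F$. Its \emph{color} is then the color of the unique non-planar component of $F-\partial Q$. For any $Q\in\SSS_i$, let $\kappa(Q)$ be the set of colors of the plain descendants of $Q$.
\end{definition}

If $R$ is a descendant of $Q$, then $\kappa(R)\subset\kappa(Q)$.

\begin{lemma}\label{Lflip}
Let $P\in\SSS$ be transverse to $F$. Then every color in $\kappa(P\cap M_1)$ equals every color in $\kappa(P\cap M_2)$. In particular, if $Q\in\SSS_i$ is plain, then $\kappa(Q)$ consists of the color of $Q$ alone.
\end{lemma}

\begin{proof}
Suppose the two sets contain opposite colors. Apply Remark~\ref{Rcollar} on both sides of $F$. After surgeries on $P$, there is a product region $W\cong F\times I$ containing $F$ as a level, whose two ends meet $P$ in inessential curves and have non-planar regions of opposite colors. Surger $P$ along innermost disks in $\partial W$ until it misses $\partial W$. Now one end is black and the other is white.

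Next compress $P$ inside $W$ as long as possible, so that each component of $P\cap W$ is a sphere or is incompressible. A vertical arc of $W$ meets $P$ an odd number of times, so some component separates the two ends. This component is not a sphere, so by (S1) it is isotopic to $F$. This contradicts $P\in\SSS$.

For the last statement, note that if $P\cap M_i$ is plain, then $P\cap M_{3-i}$ is plain of the same color.
\end{proof}

For an essential curve $c$ in $F$, put
\[
\rho_i(c)=\min\{d(c,\UU_i),\,d(M)\}.
\]
This function is 1--Lipschitz. It equals $0$ on $\UU_i$ and $d(M)$ on $\UU_{3-i}$. Put $\Delta=3g+5$.

\begin{lemma}\label{Ldrift}
Let $Q_0,\dots,Q_n\in\SSS_i$ be a sequence of surgeries in which no term is plain. If $c_0\subset\partial Q_0$ and $c_n\subset\partial Q_n$ are essential in $F$, then $|\rho_i(c_0)-\rho_i(c_n)|\le\Delta$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_i$. Take $P'$ and the collar from Remark~\ref{Rcollar}. For $0<j<n$ choose a curve $c_j\subset P'\cap(F\times\{j\})$ that is essential in its level. A single surgery only enlarges or only shrinks the black part of $F$, so $\partial Q_j$ and $\partial Q_{j+1}$ can be made disjoint. Hence $\rho(c_j)$ changes by at most one at each step.

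Suppose the lemma fails. The rest of the argument is symmetric in the two ends of the collar, so assume $\rho(c_n)\ge\rho(c_0)+3g+6$. Put $r=\rho(c_0)+2$. For $0\le s\le3g+2$, let $e_s$ be the first $c_j$ with $\rho(c_j)=r+s$. These curves lie on distinct levels, in order, and $2\le\rho(e_s)\le d(M)-2$.

We first show that, on the level $L$ containing $e_s$, no curve of $P'\cap L$ that is essential in $L$ bounds a disk in $P'$. Otherwise choose such a curve $e$ innermost in $P'$. The interior of its disk meets $L$ only in curves inessential in $L$, so $e$ is null-homotopic on one side of $L$. By Dehn's lemma $e\in\UU_1\cup\UU_2$, so $\rho(e)$ is $0$ or $d(M)$. This is impossible, because $d(e,e_s)\le1$.

Thus $e_2,\dots,e_{3g}$ are $3g-1$ disjoint essential curves in $P'$. A closed surface of genus at most $g$ contains at most $3g-2$ disjoint, pairwise non-parallel essential curves. So two of them, say $e_s$ and $e_t$, cobound an annulus $A\subset P'$.

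Let $W$ be the product region between the levels of $e_0$ and $e_{3g+2}$. Among the curves of $A\cap\partial W$ that are essential in $A$, let $e$ be the one nearest to $e_s$. If there is none, let $e=e_t$. Then $e_s$ and $e$ are boundary curves of a planar surface in $A\cap W$ whose other boundary curves lie in $\partial W$ and bound disks in $A$. By the previous step those other curves are inessential in $\partial W$. So $e_s$ and $e$ are homotopic in $W$, and $\rho(e)=r+s$. But $\rho(e_t)=r+t\ne r+s$, while an essential curve of $P'\cap\partial W$ has $\rho\le r+1$ or $\rho\ge r+3g+1$. This is a contradiction.
\end{proof}

\section{Intersection with an essential surface}\label{Sess}

Fix $i$. A \emph{test surface} is any compressing disk for $F$ in $M_i$ in case (1) of Definition~\ref{Ddist}, and any surface properly isotopic to $\Omega_i$ in the other two cases. Test surfaces are two-sided, and their boundary curves on $F$ belong to $\UU_i$. We call a test surface \emph{good} for $Q$ if it is transverse to $Q$ and meets at most two of the components of $\partial Q$ that are inessential in $F$. Put
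\[
k=8+2\log_2(pq).
\]

\begin{lemma}\label{Larcs}
Suppose $Q\in\SSS_i$ is not plain, $\Omega$ is good for $Q$, and every component of $Q\cap\Omega$ is essential in $\Omega$. Then $d(c,\UU_i)\le k$ for some essential curve $c\subset\partial Q$.
\end{lemma}

\begin{proof}
We may assume that every essential curve of $\partial Q$ meets $\partial\Omega$. In particular $\Omega$ is not a disk. Each inessential curve of $\partial Q$ that misses $\partial\Omega$ bounds a disk in $F-\partial\Omega$. Cap off all these curves, and replace $Q$ by one component with an essential boundary curve. Now $Q$ has genus at most $g$, and it has $b\ge1$ essential and at most two inessential boundary curves. Every component of $Q\cap\Omega$ is essential in $Q$, since otherwise an innermost circle or outermost arc in $Q$ would give a compression or $\partial$-compression of $\Omega$.

Disjoint essential arcs in a connected orientable surface $R$ fall into at most $\max\{1,-3\chi(R)\}$ parallel classes. Enclose each class of arcs of $Q\cap\Omega$ in $Q$ in a rectangle, with the rectangles disjoint, and do the same in $\Omega$. Each rectangle has two \emph{ends}, which are arcs in $F$. There are at most $3(2g+b)$ rectangles in $Q$. So some essential curve $c\subset\partial Q$ contains at most $6(2g+b)/b\le p$ ends. Fix a curve $\ell$ of $\partial\Omega\cap F$. It contains at most $q$ ends of rectangles in $\Omega$.

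The rectangles contain no circles of $Q\cap\Omega$. Their union $Y$ is therefore an $I$--bundle over a graph, with the arcs of $Q\cap\Omega$ among its fibers. A regular neighborhood $J$ of $Y$ is an $I$--bundle over a surface, with horizontal boundary $Z=J\cap F$. The set $c\cap Z$ consists of at most $p$ arcs, the set $\ell\cap Z$ consists of at most $q$ arcs, and $c\cap\ell\subset Z$.

If some curve $z$ of $\partial Z$ is essential in $F$, then $\iota(c,z)\le2p$ and $\iota(z,\ell)\le2q$. So $d(c,\ell)\le k$ by (S2).

Suppose all curves of $\partial Z$ are inessential, and let $X$ be the union of the maximal disks that they bound in $F$. If $Z\subset X$, then $c$ and $\ell$ cross only in $X$, which they meet in at most $p$ and $q$ arcs respectively. Straightening these arcs gives $\iota(c,\ell)\le pq$, and again $d(c,\ell)\le k$.

In the remaining case the closure $Z_0$ of $F-X$ is a component of $Z$. Let $J_0$ be the component of $J$ containing it. The other components of $Z$ are planar and $Z_0$ is not, so $J_0$ is a twisted bundle with horizontal boundary $Z_0$. Each vertical boundary annulus of $J_0$ forms a sphere with two disks of $X$. By irreducibility this sphere bounds a ball on the side away from $J_0$, and the fibration extends over the ball. So $M_i$ is a twisted $I$--bundle over a closed surface, and we are in case (2) of Definition~\ref{Ddist}.

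The rectangles in $Q$ lie over disjoint arcs in the base graph of $Y$. Collapse each of these arcs to a point. Since $J_0$ is twisted, the collapsed graph has an embedded cycle along which the bundle is twisted. This gives an embedded cycle in the original graph that meets each collapsed arc in a connected or empty set. Over it lies a vertical M\"obius band $B$, with $\iota(c,\partial B)\le p$. The frontier of a neighborhood of $B$ is an essential annulus, so $\partial B\in\UU_i$ by (S1). Hence $d(c,\UU_i)\le k$.
\end{proof}

We say that $Q\in\SSS_i$ is \emph{$r$--far} if $\rho_i(c)>r$ for every essential curve $c\subset\partial Q$. A plain surface is $r$--far for every $r$. Let $\mathcal{G}(Q)$ be the graph whose vertices are the isotopy classes of essential cells for $Q$, with an edge between classes that have disjoint representatives.

\begin{lemma}\label{Lconn}
Suppose $Q\in\SSS_i$ is $k$--far and not plain. Then
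\begin{enumerate}
\item $\mathcal{G}(Q)$ is nonempty and connected, and
\item every cell for $Q$ is disjoint from some essential cell.
\end{enumerate}
\end{lemma}

\begin{proof}
We first extract essential cells from a good test surface $\Omega$. Each component $\alpha$ of $Q\cap\Omega$ that is inessential in $Q$ cuts off a disk $\delta_\alpha\subset Q$. To make this disk unique, fix a base point off $\Omega$ in each sphere component of $Q$ and on the boundary of each disk component, and require $\delta_\alpha$ to miss it. The disks $\delta_\alpha$ are then nested or disjoint. Surger $\Omega$ along all of them, innermost first, and call the result $\Omega^*$. Explicitly, in a product neighborhood of $Q$ in which $\Omega$ is vertical, we replace $\alpha\times[-\epsilon_\alpha,\epsilon_\alpha]$ by $\delta_\alpha\times\{\pm\epsilon_\alpha\}$, where inner disks have larger $\epsilon_\alpha$. So $\Omega^*$ is well defined up to isotopy preserving $Q$, and $Q\cap\Omega^*$ consists of the components of $Q\cap\Omega$ that are essential in $Q$.

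Some component of $\Omega^*$ is a test surface. Indeed, surgery on a compressing disk always leaves a compressing disk. In the other cases the test surface is essential, $M_i$ is irreducible and $F$ is incompressible, so each surgery only splits off a sphere or disk and changes the test surface by an isotopy. This component is still good. By Lemma~\ref{Larcs}, it meets $Q$ in a circle or arc that is inessential in it. An innermost such circle, or if there is none an outermost such arc, cuts off an essential cell for $Q$.

Say that $\Omega$ \emph{carries} the closures of those components of $\Omega^*-Q$ that are cells for $Q$. These cells are essential, and we have just seen that there is at least one. Any two of them can be made disjoint by pushing one off $\Omega^*$. If $\Omega$ and $\Omega'$ are disjoint good test surfaces, then applying the construction to $\Omega\cup\Omega'$ gives disjoint copies of $\Omega^*$ and $(\Omega')^*$. Thus all cells carried by $\Omega$ or $\Omega'$ lie in one component of $\mathcal{G}(Q)$.

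Now fix a test surface $\Omega^0$, transverse to $Q$, that misses every inessential curve of $\partial Q$. It is good, so $\mathcal{G}(Q)$ is nonempty. Let $D$ be an essential cell. A regular neighborhood of $D$ is a ball that meets at most two components of $\partial Q$. There is an isotopy $\Omega^s$, $0\le s\le1$, supported in this ball, such that $\Omega^1$ is transverse to $Q$ and misses $D$. Each $\Omega^s$ misses all inessential curves of $\partial Q$ other than these two. Being two-sided, $\Omega^s$ has a good parallel copy that is disjoint from $\Omega^t$ for all $t$ near $s$. By compactness and general position, $\Omega^0$ and $\Omega^1$ are joined by a finite chain of good test surfaces in which consecutive terms are disjoint.

Given a second essential cell $D'$, build such a chain for $D'$ too, and choose the base points off all surfaces in both chains. Since $D\cap Q$ is essential and misses $\Omega^1$, it misses the disks $\delta_\alpha$ for $\Omega^1$. So $D$ is disjoint from the cells carried by $\Omega^1$. It follows that $D$ lies in the same component of $\mathcal{G}(Q)$ as the cells carried by $\Omega^0$. The same holds for $D'$, and this proves (1).

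For (2), an essential cell is disjoint from a parallel copy of itself, and a ball or half-ball is disjoint from every essential cell. Let $D$ be a disk or half-disk such that $D\cap Q$ cuts off a disk $\delta\subset Q$. Take an essential cell $E$, and isotope it so that $E\cap Q$ misses $\delta$. Then $D\cap E$ consists of circles and of arcs with both endpoints on $F$. Surger $E$ along an innermost or outermost subdisk of $D$ that misses $Q$, and keep the piece containing $E\cap Q$. Repeating this gives an essential cell disjoint from $D$.
\end{proof}

\section{Uniqueness of the color}\label{Sunique}

\begin{lemma}\label{Lunique}
If $Q\in\SSS_i$ is $(k+2\Delta+6)$--far, then $\kappa(Q)$ has exactly one element.
\end{lemma}

\begin{proof}
We begin with existence.

\begin{claim}\label{Cl1}
If $R\in\SSS_i$ is $(k+\Delta)$--far, then $\kappa(R)\ne\emptyset$.
\end{claim}

Surger $R$ along essential cells until none is left. This process ends because $\xi$ decreases. If no term of the sequence were plain, the last term would be $k$--far by Lemma~\ref{Ldrift}. It would then have an essential cell by Lemma~\ref{Lconn}. This proves the claim.

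In particular $\kappa(Q)\ne\emptyset$. Suppose that $\kappa(Q)$ contains both colors. Among the descendants $R$ of $Q$ for which $\kappa(R)$ contains both colors, let $\BB$ be the set of those of least complexity.

\begin{claim}\label{Cl2}
Each $R\in\BB$ is $k$--far and not plain. If $R'$ is obtained from $R$ by surgery along one cell or two disjoint cells, then $\kappa(R')\ne\emptyset$.
\end{claim}

For every term of a sequence of surgeries from $Q$ to $R$, the set $\kappa$ contains both colors. By Lemma~\ref{Lflip}, no term is plain. By Lemma~\ref{Ldrift}, $R$ is $(k+\Delta+6)$--far. Fix an essential curve $c\subset\partial R$. Apart from the deletion of inessential curves, $\partial R'$ comes from $\partial R$ by at most two band moves along disjoint arcs. So a curve $c'\subset\partial R'$ either equals $c$ or runs along $c$ in at most four arcs, and $\iota(c,c')\le4$. By (S2), $R'$ is $(k+\Delta)$--far, and Claim~\ref{Cl1} applies.

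\begin{claim}\label{Cl3}
For each $R\in\BB$ there is a color $\lambda(R)$ such that $\lambda(R)\in\kappa(R_D)$ for every cell $D$. If $R_D\in\BB$, then $\lambda(R_D)=\lambda(R)$.
\end{claim}

Let $E$ be an essential cell for $R$. Since $\xi(R_E)<\xi(R)$, the set $\kappa(R_E)$ has at most one element, and by Claim~\ref{Cl2} it has exactly one. If $E'$ is an essential cell disjoint from $E$, then the nonempty set $\kappa(R_{EE'})$ lies in both $\kappa(R_E)$ and $\kappa(R_{E'})$, so these agree. By Lemma~\ref{Lconn}(1), there is a single color $\lambda(R)$ with $\kappa(R_E)=\{\lambda(R)\}$ for all essential $E$.

Given any cell $D$, use Lemma~\ref{Lconn}(2) to choose an essential cell $E$ disjoint from it. Then $\kappa(R_{DE})$ is a nonempty subset of $\kappa(R_E)$, so
\[
\{\lambda(R)\}=\kappa(R_{DE})\subset\kappa(R_D).
\]
This proves the first statement for all surfaces in $\BB$. If $R_D\in\BB$, apply that statement to $R_D$ and the cell $E$. We get $\lambda(R_D)\in\kappa(R_{DE})=\{\lambda(R)\}$, which proves the claim.

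Now take $R_0\in\BB$ and a sequence of surgeries $R_0,R_1,\dots,R_n$ ending in a plain surface of the color opposite to $\lambda(R_0)$. That color belongs to every $\kappa(R_j)$. Suppose $R_j\in\BB$ and $\lambda(R_j)=\lambda(R_0)$. By Claim~\ref{Cl3}, $\kappa(R_{j+1})$ contains $\lambda(R_0)$ as well. Surgery does not raise $\xi$, so $R_{j+1}\in\BB$, and then $\lambda(R_{j+1})=\lambda(R_0)$. By induction $R_n\in\BB$. Since $R_n$ is plain, this contradicts Claim~\ref{Cl2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcolor}]
Any essential curve in $F$ has distance at least $d(M)/2$ from one of the sets $\UU_i$. Moreover $K(g)=2(k+2\Delta+7)$. So we have the following fact.
\begin{enumerate}
\item[($*$)] For any family of disjoint essential curves in $F$, there is an $i$ such that $\rho_i>k+2\Delta+6$ on the whole family.
\end{enumerate}

For $P\in\SSS$ transverse to $F$, put
\[
\bar\kappa(P)=\kappa(P\cap M_1)\cup\kappa(P\cap M_2).
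\]
By ($*$), $P\cap M_i$ is $(k+2\Delta+6)$--far for some $i$. For any such $i$, Lemmas~\ref{Lunique} and~\ref{Lflip} show that $\bar\kappa(P)=\kappa(P\cap M_i)$ and that this set has one element. In particular $P\cap M_i$ has a plain descendant. By Remark~\ref{Rcollar}, isotopies and surgeries make all curves of $P\cap F$ inessential in $F$. Surgeries along innermost disks in $F$ then make $P$ disjoint from $F$.

When $P$ is disjoint from $F$, the set $\bar\kappa(P)$ consists of the color of $F$. So it remains to show that $\bar\kappa$ is unchanged by isotopy and surgery. It is clearly unchanged by isotopies through surfaces transverse to $F$. The disk or ball of a surgery can be shrunk off $F$ by an ambient isotopy. By general position, we therefore need only compare surfaces $P,P'\in\SSS$ that differ by one of the following:
\begin{enumerate}
\item[(a)] a surgery along a disk or ball disjoint from $F$;
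\item[(b)] passage through one saddle tangency with $F$;
\item[(c)] passage through one center tangency with $F$.
\end{enumerate}

In each case, and for each $i$, one of $P\cap M_i$ and $P'\cap M_i$ is a descendant of the other. This is clear in (a). In (b) the two surfaces differ by surgery along a half-disk. In (c), start from the surface that has the extra circle of intersection. On one side of $F$ this circle bounds a small disk component, which we delete by surgery along a half-ball. On the other side we surger along a disk parallel to the small disk in $F$, and then along a half-ball.

In each case the curves of $P\cap F$ and $P'\cap F$ can also be made disjoint. By ($*$), there is a single $i$ for which $P\cap M_i$ and $P'\cap M_i$ are both $(k+2\Delta+6)$--far. The sets $\kappa(P\cap M_i)$ and $\kappa(P'\cap M_i)$ then have one element each, and one contains the other. Hence $\bar\kappa(P)=\bar\kappa(P')$.
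\end{proof}

\end{document}
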